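\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,tikz-cd}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{eg}[equation]{Example}
\newtheorem*{rmk*}{Remark}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\Psh}{\mathsf{Psh}}
\newcommand{\f}{\mathrm{f}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\hot}{\mathbin{\hat\otimes}}
\newcommand{\hti}{\mathbin{\hat\times}}
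\newcommand{\at}[1]{\langle #1\rangle}

\title{The Gray tensor product of enriched $(\infty,n)$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Campion's existence and uniqueness theorem for the Gray tensor product to $(\infty,n)$-categories whose $n$-cells form objects of an arbitrary presentably $E_{n+1}$-monoidal $\infty$-category $\V$, such as spectra or chain complexes. The product is the only monoidal biclosed structure compatible with the product of labelled Gray cubes. The hypothesis on $\V$ is optimal: if $n\geq 2$ and $\V$ is $E_n$-monoidal, then the space of Gray tensor products of this kind is equivalent to the space of $E_{n+1}$-refinements of $\V$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this note we construct and characterize a Gray tensor product of enriched $(\infty,n)$-categories, and we determine how much commutativity it requires of the enriching base.

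\subsection*{Context}
The Gray tensor product \cite{Gray} is the monoidal structure on higher categories whose internal homs consist of lax and oplax transformations. Write $\square$ for the monoidal category of Gray cubes $\square^m=[1]^{\otimes m}$. Campion \cite[Theorem A]{gray} proved that the $\infty$-category $\Cat_n$ of $(\infty,n)$-categories has exactly one monoidal biclosed structure for which $\square\to\Cat_n$ is strong monoidal. This followed work with Maehara in dimension $2$ \cite{cm}.

Since then, Loubaton and Ruit \cite{lr} have completed the comparison of the constructions in dimension $2$. Gepner and Heine \cite{ghe} have described $\Cat_\omega$ explicitly inside presheaves on $\square$, and Keidar and Neuhauser \cite{kn} have rebuilt the product from lax grids. Masuda \cite{masuda} has carried it over to categorical spectra.

\subsection*{Outlook}
In all of this work the cells form spaces. In many examples, however, the top cells form a vector space, a chain complex or a spectrum. For a presentably $E_n$-monoidal $\infty$-category $\V$, let $\Cat_n(\V)$ be the result of enriching $n$ times, starting from $\V$ \cite{gh}. When $\V$ is $E_{n+1}$-monoidal, Gepner and Haugseng give $\Cat_n(\V)$ a tensor product which generalizes the cartesian product. We know of no earlier lax counterpart for $n\geq2$.

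Extension of scalars does not provide one, because $\Cat_n(\V)$ is not the tensor product of the presentable $\infty$-categories $\Cat_n$ and $\V$. Nor does Day reflection from $\square$, because the cubes need not be dense in $\Cat_n(\V)$. For example, they cannot detect the negative homotopy groups of a spectrum of $n$-cells.

\subsection*{Present work}
Fix $1\leq n<\omega$ and a presentably $E_n$-monoidal $\V$. A \emph{category of labels} is a small dense full subcategory $C\subseteq\V$ which contains the unit and is closed under tensor products. The $\kappa$-compact objects form one for suitable $\kappa$. Let $B^nC$ be the flagged $(\infty,n+1)$-category with a single cell in each dimension below $n$ and with $n$-fold hom $C$.

A \emph{labelled cube} is a functor $\square^m\to B^nC$. It places an object of $C$ on each $n$-face, a morphism on each $(n+1)$-face, and a homotopy on each higher face. Labelled cubes form a right fibration $\square_C\to\square$. Each one generates an enriched $(\infty,n)$-category, and this defines a functor $F:\square_C\to\Cat_n(\V)$ (Definition \ref{def:F}). If $\V$ is $E_{n+1}$-monoidal, then $B^nC$ is a monoid, and we multiply labelled cubes by the formula
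\[
\square^p\otimes\square^q\to\square^p\times\square^q\to B^nC\times B^nC\to B^nC .
\]

\begin{thma}[See Theorem \ref{thm:ideal} and Corollary \ref{cor:unique}]
Let $\V$ be presentably $E_{n+1}$-monoidal. Then $\Cat_n(\V)$ has a monoidal biclosed structure making $F:\square_C\to\Cat_n(\V)$ strong monoidal, and the space of such structures is contractible. The structure is independent of $C$.
\end{thma}

\begin{rmk*}
If $\V$ is spaces and $C$ is the point, then $\square_C=\square$, and Theorem A is Campion's theorem for $\Cat_n$. His theorem for $n=\omega$ is an input to our proof.
\end{rmk*}

The functor $F$ depends only on the $E_n$-structure of $\V$, so one may ask whether some other way of multiplying labels would need less commutativity. Define a \emph{Gray structure} to consist of a monoidal structure on $\square_C$, a monoidal biclosed structure on $\Cat_n(\V)$, and strong monoidal structures on both functors
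\[
\square\longleftarrow\square_C\xrightarrow{\ F\ }\Cat_n(\V).
\]

\begin{thmb}[See Theorem \ref{thm:class}]
Let $\V$ be presentably $E_n$-monoidal. For $n\geq2$, Theorem A gives an equivalence from the space of $E_{n+1}$-refinements of $\V$ to the space of Gray structures. For $n=1$, it gives an equivalence onto those Gray structures in which the product of any two labelled arrows has an invertible label on its $2$-face.
\end{thmb}

\begin{rmk*}
The $\infty$-category of spaces has a contractible space of refinements, which accounts for both existence and uniqueness in the unenriched case. In general either can fail (Example \ref{eg:fail}). Corollary \ref{cor:free} gives a form of the necessity of $E_{n+1}$ which does not mention labels.
\end{rmk*}

\begin{thmc}[See Proposition \ref{prop:properties}]
Change of enrichment along a cocontinuous strong $E_{n+1}$-monoidal functor is strong monoidal for the Gray tensor products. For $n=1$ the Gray tensor product is that of Gepner and Haugseng. If $1\leq k<n$ and $\W\subseteq\Cat_k(\V)$ is an exponential ideal, then so is the full subcategory of $\Cat_n(\V)$ on the objects whose $(n-k)$-fold homs lie in $\W$.
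\end{thmc}

For instance, we obtain a Gray tensor product of $(\infty,2)$-categories enriched in idempotent-complete stable $\infty$-categories (Example \ref{eg:stable}). All three theorems also hold for the flagged variant $\Cat_n^\f(\V)$, in which completeness is not imposed.

\subsection*{Method}
We embed $\Cat_n(\V)$ in the slice of flagged $(\infty,\infty)$-categories over $B^nC$. The slice inherits a monoidal structure from Campion's, and we must show that $\Cat_n(\V)$ is an exponential ideal. In \cite{gray} such statements are reduced to tensoring with $[1]$. That reduction is unavailable here, since a labelled cube is rarely a product of labelled arrows. We instead move a whole labelled cube inside an iterated suspension, keeping track of its labels (Proposition \ref{prop:susp}). Theorem B rests on an Eckmann--Hilton principle: for $n\geq2$, every Gray algebra structure on $B^nC$ is uniquely a cartesian one.

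\subsection*{Future work}
Theorem B classifies the products which are compatible with labelled cubes. We do not classify the monoidal biclosed structures on $\Cat_n(\V)$ which are only required to be compatible with unlabelled cubes.

\subsection*{Outline}
Section \ref{sec:slice} describes enriched $(\infty,n)$-categories inside a slice. Section \ref{sec:susp} contains the unenriched computations. Section \ref{sec:gray} proves Theorems A and C, and Section \ref{sec:class} proves Theorem B.

\subsection{Notation}
We write $\X=\Cat_\omega^\f$ for the cartesian closed $\infty$-category of flagged $(\infty,\infty)$-categories, that is, of Segal presheaves on $\Theta$ \cite{rezk}. Its suspension functor $\Sigma$ preserves weakly contractible colimits. The globes are $\G_p=\Sigma^p\ast$, with boundary inclusions $\partial_p:\partial\G_p\to\G_p$. We put $I=\G_1$ and $i=\partial_1$. The maps $\pi:I\to\ast$, $j:\partial I\to\ast$ and $\rho:E\to\ast$ are the projections, where $E$ is the walking isomorphism.

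Pushout products are written $\hot$ and $\hti$. The codiagonal of $u:A\to A'$ is $\nabla u:A'\cup_AA'\to A'$. A commutative square, viewed as a map of arrows, is written $u\Rightarrow v$.

A class of maps is \emph{saturated} if it is closed under composition, cobase change and colimits of arrows. The saturated class generated by a set is the left class of a factorization system \cite[5.5.5.7]{htt}. Hence it contains $v$ whenever it contains $u$ and $vu$, and it is closed under $\nabla$. The preimage under $\Sigma$ of a saturated class is saturated.

Localizations are accessible, and the maps they invert are called \emph{acyclic}. A localization of a presentably monoidal $\infty$-category is an \emph{exponential ideal} if its acyclic maps are stable under tensoring on either side. The space of monoidal structures making the localization functor strong monoidal is then contractible, and otherwise it is empty \cite[2.2.1.9, 4.1.7.4]{ha}.

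\section{Enriched $(\infty,n)$-categories as a localization of a slice}\label{sec:slice}

In this section we list what we need about the unenriched Gray tensor product, and then place $\Cat_n(\V)$ inside a slice of $\X$.

\subsection{The unenriched Gray tensor product}
A \emph{Steiner complex} will mean a finite augmented directed complex with a strongly loop-free unital basis, identified with the strict $\omega$-category it presents \cite{steiner}. Each basis element $a$ determines a cell $\at a$, its \emph{atom}, with components $\at a_k^\pm$. Steiner complexes include the objects of $\Theta$ and are closed under suspension, subcomplexes and tensor products. By \cite[Example 3.10]{steiner},
\begin{equation}\label{eq:atom}
\at{a\otimes b}_k^\alpha=\sum_{s+t=k}\at a_s^\alpha\otimes\at b_t^{(-1)^s\alpha}.
\end{equation}

Let $\D\subset\X$ consist of the objects whose $n$-fold homs lie in $\Cat_1$. It is denoted $\Cat_{n+1}^{\f<n}$ in \cite{gray}. We use the following results.
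\begin{enumerate}
\item[(G1)] $\X$ has a monoidal biclosed structure $\otimes$ for which the full inclusion of the Steiner complexes is strong monoidal. The subcategories $\Cat_k$, $\Cat_k^\f$ and $\D$ are exponential ideals \cite[4.4, 4.5, 4.15]{gray}.
\item[(G2)] $\square$ is dense in $\X$ \cite{dense}.
\item[(G3)] If a Steiner complex arises from a subcomplex by adding one basis element $a$, of degree $p$, then the inclusion is the cobase change of $\partial_p$ in $\X$, with characteristic map $\at a$ \cite{paste}.
\item[(G4)] The unit of $\otimes$ is terminal, so there are projections from $X\otimes Y$ to $X$ and $Y$. The resulting maps $c_{X,Y}:X\otimes Y\to X\times Y$ make the identity a lax monoidal functor $(\X,\times)\to(\X,\otimes)$ \cite[\S2.4]{masuda}.
\end{enumerate}

By (G4), a monoid $M$ in $(\X,\times)$ is an algebra in $(\X,\otimes)$. The slice $\X_{/M}$ is therefore monoidal \cite[\S2.2.2]{ha}, the product of $X$ and $Y$ being
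\[
X\otimes Y\to X\times Y\to M\times M\to M.
\]
This structure is biclosed, since colimits in the slice are computed in $\X$.

\subsection{Enrichment}
Call $X\in\X$ \emph{$r$-reduced} if its space of $k$-cells is contractible for each $k<r$. It then has a single $r$-fold hom $\Omega^rX$, and maps $\Sigma^rK\to X$ correspond to maps $K\to\Omega^rX$. We thus get a functor $\Sigma^r:\X_{/\Omega^rX}\to\X_{/X}$.

For a monoidal $\infty$-category $\W$, let $\Cat^\f(\W)$ be the $\infty$-category of categorical algebras of \cite[\S4.3]{gh}. This construction turns $E_{k+1}$-monoidal $\infty$-categories and functors into $E_k$-monoidal ones. Its $n$th iterate is $\Cat_n^\f(-)$. The full subcategory $\Cat_n(\V)\subseteq\Cat_n^\f(\V)$ consists of the objects whose underlying flagged $(\infty,n)$-category is complete \cite[\S5]{gh}.

The standard comparison of enriched categories with Segal objects (\cite[\S4.4]{gh}, \cite[\S7]{rect}, \cite{theta}) identifies $\Cat_n^\f(\Cat_1)$ with $\D$. In particular $\D$ is cartesian closed. The delooping $B^n$ identifies $E_n$-monoidal $\infty$-categories with the $n$-reduced objects of $\D$, and as a functor to $\D_{\ast/}$ it is left adjoint to $\Omega^n$.

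Now let $C\subseteq\V$ be a category of labels and put $\B=B^nC$. Write $L_1:\X\to\Cat_1$ for the reflection, and define
\[
\lambda:\X_{/C}\to\V,\qquad \lambda(K)=\operatorname{colim}(L_1K\to C\to\V).
\]
The right adjoint of $\lambda$ sends $a$ to $C_{/a}$. It is fully faithful because $C$ is dense, so $\V$ is a localization of $\X_{/C}$. Let $\R$ be the saturated class in $\X$ generated by the maps $\Sigma^r\rho$, $r\geq0$.

The next statement is an iterated form of the description of enriched categories by Segal presheaves in \cite[\S4.5]{gh}.

\begin{prop}\label{prop:slice}
$\Cat_n^\f(\V)$ is the localization of $\X_{/\B}$ at the maps $\Sigma^nf$, where $f$ is $\lambda$-acyclic. A local object $Y$ lies in $\Cat_n(\V)$ if and only if $Y\to\B$ is right orthogonal to $\R$.
\end{prop}

\begin{proof}
Suppose that $\W'\to\W$ is a strong monoidal right fibration and that $\W'$ has a terminal object. That object is uniquely an algebra. If $M$ is its image, then $\W'\simeq\W_{/M}$ monoidally. By the universal property of the monoidal slice, a categorical algebra in $\W_{/M}$ is a categorical algebra in $\W$ with a map to the one-object categorical algebra $BM$. So $\Cat^\f(\W')\to\Cat^\f(\W)$ is again a right fibration whose source has a terminal object. Applying this $n$ times to $(\Cat_1)_{/C}\to\Cat_1$ gives
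\[
\Cat_n^\f\bigl((\Cat_1)_{/C}\bigr)\simeq\D_{/\B}.
\]

By monoidal straightening \cite{ramzi}, $\Psh(C)$ with Day convolution is the full suboperad of $(\Cat_1)_{/C}$ on the right fibrations. It is thus an $E_n$-monoidal localization of $(\Cat_1)_{/C}$, and hence so is $\V$. Enriching $n$ times identifies $\Cat_n^\f(\V)$ with the full subcategory of $\D_{/\B}$, or equally of $\X_{/\B}$, on the objects whose $n$-fold homs lie in $\V\subseteq\X_{/C}$. An object is $\Sigma^nf$-local exactly when its $n$-fold homs are $f$-local. This proves the first claim.

Let $Y$ be local. For $r\geq n$, the map $Y\to\B$ is right orthogonal to $\Sigma^r\rho$, because $L_1$ inverts $\Sigma^{r-n}\rho$. For $r<n$, the space of maps $\G_r\to\B$ is contractible, so orthogonality says that $Y\times_\B\ast$ is $\Sigma^r\rho$-local. This fibre is the underlying flagged $(\infty,n)$-category of $Y$, so these conditions express completeness.
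\end{proof}

\begin{Def}\label{def:F}
Let $\square_C\subset\X_{/\B}$ be the full subcategory on the cubes over $\B$. We write $F$ for the restriction to $\square_C$ of the reflection onto $\Cat_n(\V)$, or onto $\Cat_n^\f(\V)$.
\end{Def}

By (G2), $\X_{/\B}$ is a localization of $\Psh(\square)_{/\B}\simeq\Psh(\square_C)$. Hence the cocontinuous extension of $F$ to $\Psh(\square_C)$ is a localization functor.

\section{Products of suspensions}\label{sec:susp}

This section takes place in $\X$. We give matching formulas for the Gray and cartesian products of two suspensions (Lemma \ref{lem:two}). We use them to show that $\R$ is stable under tensoring (Lemma \ref{lem:rezk}) and to analyse the maps $c_{X,Y}$ (Proposition \ref{prop:gap}).

Formulas like the first one below are familiar: the case $A=\ast$ is \cite[Lemma 4.6]{gray}, and see also \cite{loubaton,masuda}. We include a proof because we need the compatibility with $c$. Put
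\[
P(A,B)=(\Sigma A\otimes\partial I)\cup_{\partial I\otimes\partial I}(\partial I\otimes\Sigma B)=(\Sigma A\vee\Sigma B)\cup_{\partial I}(\Sigma B\vee\Sigma A).
\]

\begin{lem}\label{lem:two}
There are pushout squares, natural in $A,B\in\X$,
\[
\begin{tikzcd}
\Sigma(A\otimes\partial I\otimes B)\ar[r]\ar[d]&\Sigma(A\otimes I\otimes B)\ar[d,"w"]\\
P(A,B)\ar[r]&\Sigma A\otimes\Sigma B
\end{tikzcd}
\qquad
\begin{tikzcd}
\Sigma(A\times\partial I\times B)\ar[r]\ar[d]&\Sigma(A\times B)\ar[d]\\
P(A,B)\ar[r]&\Sigma A\times\Sigma B.
\end{tikzcd}
\]
The projections, together with the identity of $P(A,B)$, define a natural map from the first square to the second. Moreover, collapsing each end of $A\otimes I$ to a point gives $\Sigma A$. Doing so in $I\otimes A$ gives $\Sigma(A^\circ)$, where $A^\circ$ is $A$ with all cells reversed.
\end{lem}

\begin{proof}
Every functor in the statement preserves weakly contractible colimits in each variable. It is therefore left Kan extended from $\Theta\cup\{\emptyset\}$, which is dense and whose comma categories have initial objects. So we may assume that $A,B\in\Theta\cup\{\emptyset\}$. Then all the objects are strict; for $P(A,B)$ this follows from (G3). Commutativity and naturality can thus be checked on strict functors.

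Write $v^-,v^+$ for the vertices of a suspension and $\sigma a$ for its other basis elements. Then $\partial\sigma a=\sigma\partial a+\epsilon(a)(v^+-v^-)$, where $\epsilon$ is the augmentation, extended by zero. Write $e$ for the edge of $I$. Define $w$ by $v^\alpha\mapsto v^\alpha\otimes v^\alpha$ and
\[
\sigma(a\otimes e\otimes b)\mapsto\sigma a\otimes\sigma b,\qquad
\sigma(a\otimes v^\alpha\otimes b)\mapsto\epsilon(a)\,v^\alpha\otimes\sigma b+\epsilon(b)\,\sigma a\otimes v^{-\alpha}.
\]
The Leibniz rule shows that this is a chain map. It is natural, and it carries $\Sigma(A\otimes\partial I\otimes B)$ into $P(A,B)$. By \eqref{eq:atom}, for $k\geq1$ it sends $\sigma\at{a\otimes e\otimes b}_{k-1}^\alpha$ to
\[
v^\alpha\otimes\sigma\at b_{k-1}^\alpha
+\sum_{s+t=k-2}\sigma\at a_s^\alpha\otimes\sigma\at b_t^{(-1)^{s+1}\alpha}
+\sigma\at a_{k-1}^\alpha\otimes v^{(-1)^k\alpha}
=\at{\sigma a\otimes\sigma b}_k^\alpha .
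\]
So $w$ maps the atoms attached in the top row bijectively to those attached in the bottom row. Attaching them in order of degree and using (G3), we see that the first square is a pushout.

The second square restates Rezk's decomposition $\Sigma A\times\Sigma B=(\Sigma A\vee\Sigma B)\cup_{\Sigma(A\times B)}(\Sigma B\vee\Sigma A)$ \cite[\S\S4--5]{rezk}. The formula for $w$ shows that its composites with the projections to $\Sigma A$ and $\Sigma B$ are the suspended projections to $A$ and $B$. Each wedge embeds in $\Sigma A\times\Sigma B$, so this gives the map of squares.

For the last two claims, use the chain maps $a\otimes e\mapsto\sigma a$ and $e\otimes a\mapsto\sigma a$, which send $a\otimes v^\alpha$ and $v^\alpha\otimes a$ respectively to $\epsilon(a)v^\alpha$. By \eqref{eq:atom}, they too match the attached atoms.
\end{proof}

\begin{cor}\label{cor:leibniz}
For all maps $f$ and $g$ there are cocartesian squares
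\[
\Sigma(f\hot i\hot g)\Rightarrow\Sigma f\hot\Sigma g,\qquad
\Sigma(f\hti j\hti g)\Rightarrow\Sigma f\hti\Sigma g,
\]
and the projections define a map from the first to the second.
\end{cor}

\begin{proof}
Apply the pushout-product construction at $(f,g)$ to the four bifunctors in either square of Lemma \ref{lem:two}. This gives a pushout of arrows. The arrow obtained from $P$ is invertible, because $P$ is a pushout of bifunctors which are each constant in some variable. Hence the arrow obtained from the lower right corner is a cobase change of the relative pushout product of the top row. As $\Sigma$ preserves pushouts, the latter is $\Sigma(f\hot i\hot g)$ or $\Sigma(f\hti j\hti g)$ respectively.
\end{proof}

Let $b_q=i\hot\cdots\hot i:\partial\square^q\to\square^q$, with $b_0=\partial_0$.

\begin{cor}\label{cor:kappa}
For $q,r\geq0$ there is a natural map $\kappa:\Sigma^r(\square^q\otimes K)\to\square^q\otimes\Sigma^rK$ whose composite with the projection to $\Sigma^rK$ is the suspended projection. For every $f$ there is a cocartesian square $\Sigma^r(b_q\hot f)\Rightarrow b_q\hot\Sigma^rf$ which is $\kappa$ on codomains. The same holds with the cube on the right.
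\end{cor}

\begin{proof}
For $q=r=1$, take one of the two maps in Corollary \ref{cor:leibniz} to be $\partial_0$. The general case follows by moving one factor $I$ past one suspension at a time, since $\Sigma$ and pushout product with $i$ preserve cocartesian squares.
\end{proof}

Since $\B$ is usually not complete, we need a refinement of the fact that Rezk completion is monoidal. The argument follows \cite[Lemmas 4.12 and 4.13]{gray}, taking care not to use the full two-out-of-three property.

\begin{lem}\label{lem:rezk}
If $g\in\R$ and $X\in\X$, then $X\otimes g$ and $g\otimes X$ lie in $\R$.
\end{lem}

\begin{proof}
We treat $X\otimes g$; the other side is the same. By (G2) and associativity we may take $X=I$, and then we may take $g=\Sigma^r\rho$. The map $I\otimes g$ is a cobase change of $\partial I\otimes g\in\R$ followed by $i\hot g$. So $I\otimes g\in\R$ if and only if $i\hot g\in\R$. Since $\Sigma\R\subseteq\R$, Corollary \ref{cor:kappa} reduces us to $r=0$.

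Now $I\otimes\rho$ factors as $I\otimes E\to\Sigma(E^\circ)\to I$. The first map is a cobase change of $\partial I\otimes\rho$ by Lemma \ref{lem:two}. The second is $\Sigma\rho$, because $E^\circ\cong E$.
\end{proof}

The \emph{gap} of a square $u\Rightarrow v$ is the map $\operatorname{cod}u\cup_{\operatorname{dom}u}\operatorname{dom}v\to\operatorname{cod}v$. The gap of a composite $u\Rightarrow v\Rightarrow v'$ is a cobase change of the first gap followed by the second gap. Consequently, if $u\Rightarrow v$ maps to $u'\Rightarrow v'$ by cocartesian squares $u\Rightarrow u'$ and $v\Rightarrow v'$, then the gap of $u'\Rightarrow v'$ is a cobase change of the gap of $u\Rightarrow v$.

Let $\gamma_{p,q}$ be the gap of $\partial_p\hot\partial_q\Rightarrow\partial_p\hti\partial_q$. It is invertible if $pq=0$. Suppose that $X'$ and $Y'$ arise from $X$ and $Y$ by attaching a $p$-cell and a $q$-cell. Then
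\begin{equation}\label{eq:cells}
\begin{gathered}
c_{X',Y'}\text{ is a cobase change of }c_{X',Y}\cup_{c_{X,Y}}c_{X,Y'},\\
\text{followed by a cobase change of }\gamma_{p,q}.
\end{gathered}
\end{equation}
Let $\Pi_s$ be the saturated class generated by the maps $\Sigma^r\pi$ with $r\geq s$.

\begin{prop}\label{prop:gap}
Let $p,q\geq1$. Then $\gamma_{p,q}$ is a cobase change of $\Sigma^{p+q-1}\pi$ followed by a cobase change of $\nabla\Sigma\gamma_{p-1,q-1}$. Both $\Sigma\gamma_{p-1,q-1}$ and $\gamma_{p,q}$ lie in $\Pi_{\max(p,q)}$. Finally, $c_{X,Y}\in\Pi_1$ for all $X$ and $Y$.
\end{prop}

For complete objects it is known that $X\times Y$ is a localization of $X\otimes Y$. See \cite{ckm} for a cubical version, and \cite[Appendix A]{cauchy} for an induction similar to the one below. In the flagged setting $\pi$ is not an epimorphism, so we must record where the codiagonals occur.

\begin{proof}
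Put $f=\partial_{p-1}$, $g=\partial_{q-1}$ and $d=p+q-2$. By Corollary \ref{cor:leibniz}, $\gamma_{p,q}$ is a cobase change of the suspended gap of the composite
\[
f\hot i\hot g\ \Rightarrow\ f\hot j\hot g=\nabla(f\hot g)\ \Rightarrow\ \nabla(f\hti g)=f\hti j\hti g.
\]
The second square has gap $\nabla\gamma_{p-1,q-1}$, because pushouts commute with each other.

For the first square, put $T=\G_{p-1}\otimes\G_{q-1}$. By (G3), the top atoms give cocartesian squares $\partial_{d+1}\Rightarrow f\hot i\hot g$ and $\nabla\partial_d\Rightarrow\nabla(f\hot g)$. The domain of $\nabla(f\hot g)$ is the Steiner complex obtained from $T$ by doubling its top cell, so all the objects involved are strict. By \eqref{eq:atom}, the source and target of the top atom of $\G_{p-1}\otimes I\otimes\G_{q-1}$ go to the two copies of the top atom of $T$. After ordering these copies suitably, we have a map from $\partial_{d+1}\Rightarrow\nabla\partial_d$ to the first square. So the gap of the first square is a cobase change of $\Sigma^d\pi:\G_{d+1}\to\G_d$. This proves the first claim.

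The second claim follows by induction, since $p+q-1\geq\max(p,q)$ and $\Sigma\Pi_s\subseteq\Pi_{s+1}$. The third follows from \eqref{eq:cells} when $X$ and $Y$ are globes, and then in general by taking colimits.
\end{proof}

\section{The enriched Gray tensor product}\label{sec:gray}

We first show that exponential ideals in a slice can be delooped (Proposition \ref{prop:susp}). Applying this to $\V\subseteq\X_{/C}$ yields the enriched product (Theorem \ref{thm:ideal}). We then prove its uniqueness and its basic properties.

\begin{prop}\label{prop:susp}
Let $M$ be an $r$-reduced monoid in $(\X,\times)$, and give $N=\Omega^rM$ the induced monoid structure. Let $\W\subseteq\X_{/N}$ be an exponential ideal. Then the objects of $\X_{/M}$ whose $r$-fold homs lie in $\W$ form an exponential ideal.
\end{prop}

\begin{proof}
These objects form the localization at the maps $\Sigma^rf$, where $f:K\to K'$ is acyclic for $\W$. We show that $Z\otimes\Sigma^rf$ is acyclic for every $Z\in\X_{/M}$; the other side is the same. By (G2) we may assume that $Z$ is a cube. A cube is built from $\emptyset$ by finitely many cobase changes of the maps $b_q$. So it suffices to show that $b_q\hot\Sigma^rf$ is acyclic for every structure map $z:\square^q\to M$.

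By Corollary \ref{cor:kappa}, this map is a cobase change of $\Sigma^r(b_q\hot f)$. Here the structure map of $\Sigma^r(\square^q\otimes K')$ is
\[
\Sigma^r(\square^q\otimes K')\xrightarrow{\ \kappa\ }\square^q\otimes\Sigma^rK'\to\square^q\times\Sigma^rK'\to M\times M\to M.
\]
It corresponds to the product in $N$ of two maps $\psi_1,\psi_2:\square^q\otimes K'\to N$, which we now identify.

By Corollary \ref{cor:kappa}, $\psi_2$ is the projection to $K'$ followed by the given structure map of $K'$. By naturality of $\kappa$ with respect to $K'\to\ast$, the map $\psi_1$ is the projection to $\square^q$ followed by the map $\chi:\square^q\to N$ which corresponds to
\[
\Sigma^r\square^q\xrightarrow{\ \kappa\ }\square^q\otimes\G_r\to\square^q\xrightarrow{\ z\ }M.
\]
Thus $b_q\hot f$, with its structure map to $N$, is a pushout product formed in the monoidal $\infty$-category $\X_{/N}$, where the cube is labelled by $\chi$. Since $\W$ is an exponential ideal, this pushout product is acyclic. Hence so are its $r$-fold suspension and the cobase change $b_q\hot\Sigma^rf$.
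\end{proof}

For the rest of this section $\V$ is presentably $E_{n+1}$-monoidal. By Dunn additivity \cite[5.1.2.2]{ha}, $\B$ is then a monoid in $(\X,\times)$.

\begin{thm}\label{thm:ideal}
$\Cat_n^\f(\V)$ and $\Cat_n(\V)$ are exponential ideals in $\X_{/\B}$. They therefore inherit monoidal biclosed structures, which we call the \emph{Gray tensor products}, and $F$ is strong monoidal.
\end{thm}

\begin{proof}
We have $L_1(J\otimes K)\simeq L_1J\times L_1K$ via the projections. Indeed, by (G1) we may assume that $J,K\in\Cat_1$, and $L_1$ inverts $c_{J,K}\in\Pi_1$. The tensor product of $\V$ preserves colimits in each variable. So $\lambda(J\otimes K)\simeq\lambda J\otimes\lambda K$, naturally in $J,K\in\X_{/C}$. Hence $\V$ is an exponential ideal in $\X_{/C}$, and Propositions \ref{prop:slice} and \ref{prop:susp} give the claim for $\Cat_n^\f(\V)$.

To pass to $\Cat_n(\V)$ we also invert the maps over $\B$ whose underlying map is some $\Sigma^r\rho$. Tensoring such a map with any object gives a map whose underlying map lies in $\R$, by Lemma \ref{lem:rezk}. That map is acyclic by Proposition \ref{prop:slice}.
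\end{proof}

We state the remaining results for $\Cat_n(\V)$. The proofs apply equally to $\Cat_n^\f(\V)$.

\begin{cor}\label{cor:unique}
The space of monoidal biclosed structures on $\Cat_n(\V)$ together with a strong monoidal structure on $F$ is contractible. The Gray tensor product does not depend on $C$.
\end{cor}

\begin{proof}
By the universal property of Day convolution \cite[4.8.1.10]{ha}, this is the space of monoidal structures making the localization functor $\Psh(\square_C)\to\Cat_n(\V)$ strong monoidal. It is nonempty by Theorem \ref{thm:ideal}, hence contractible.

Any two categories of labels lie in a third, so suppose that $C\subseteq C'$. Composition with $B^nC\to B^nC'$ gives a strong monoidal functor $\square_C\to\square_{C'}$. It commutes with the functors $F$, since pulling back $C'_{/a}$ gives $C_{/a}$. So the product defined using $C'$ has the property which characterizes the one defined using $C$.
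\end{proof}

\begin{prop}\label{prop:properties}\leavevmode
\begin{enumerate}
\item A cocontinuous strong $E_{n+1}$-monoidal functor $u:\V\to\V'$ induces a strong monoidal functor $\Cat_n(\V)\to\Cat_n(\V')$. In particular, $\Cat_n\to\Cat_n(\V)$ is strong monoidal.
\item For $n=1$, the Gray tensor product is the tensor product of \cite{gh}.
\item Let $1\leq k<n$ and let $\W\subseteq\Cat_k(\V)$ be an exponential ideal. The objects of $\Cat_n(\V)$ whose $(n-k)$-fold homs lie in $\W$ form an exponential ideal.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Choose labels $C'\supseteq u(C)$. The $E_n$-monoidal functor $(\Cat_1)_{/C}\to(\Cat_1)_{/C'}$ localizes to $u$. Hence composition with $B^nC\to B^nC'$ preserves acyclic maps and localizes to change of enrichment along $u$. It is strong monoidal on the slices, because $B^nC\to B^nC'$ is a map of monoids. So its localization is strong monoidal.

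(2) By the proof of Proposition \ref{prop:slice}, the product of \cite{gh} is the reflection of $Y\times Y'\to\B\times\B\to\B$. Using (G4), we obtain a lax monoidal structure on the identity of $\Cat_1(\V)$ which compares the two products. It is strong provided that $c_{Y,Y'}$ is acyclic. A map over $C$ with underlying map $\Sigma^r\pi$, $r\geq0$, is $\lambda$-acyclic. So for local $Z$, the map $Z\to\B$ is right orthogonal to $\Pi_1$. Now apply Proposition \ref{prop:gap}.

(3) By Theorem \ref{thm:ideal}, $\W$ is an exponential ideal in $\X_{/B^kC}$. Apply Proposition \ref{prop:susp} with $M=\B$ and $r=n-k$, and intersect the result with $\Cat_n(\V)$.
\end{proof}

By (1) and adjunction, if $X$ is unenriched, then the two internal homs from $X$ to $Y\in\Cat_n(\V)$ are enrichments of the usual $(\infty,n)$-categories of functors and lax or oplax transformations.

\begin{eg}\label{eg:stable}
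Small idempotent-complete stable $\infty$-categories are the localization of spectral categories at the Morita equivalences (\cite[\S4]{bgt}, with \cite{rect}). Morita equivalences are stable under the tensor product of spectral categories. So (2) and (3) give a monoidal biclosed Gray tensor product on $\infty$-categories enriched in idempotent-complete stable $\infty$-categories, and on the further iterated enrichments.
\end{eg}

\section{Classification of Gray structures}\label{sec:class}

In this section $\V$ is only assumed to be presentably $E_n$-monoidal. We compare Gray and cartesian algebra structures on $\B$ (Proposition \ref{prop:EH}), and deduce Theorem B.

\begin{prop}\label{prop:EH}
Consider the map from monoid structures on $\B$ in $(\X,\times)$ to algebra structures on $\B$ in $(\X,\otimes)$. For $n\geq2$ it is an equivalence. For $n=1$ it is an equivalence onto those structures for which
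\[
\square^2\xrightarrow{x\otimes y}\B\otimes\B\to\B
\]
inverts the $2$-cell, for all $1$-cells $x$ and $y$.
\end{prop}

\begin{proof}
Since $\B\in\D$, and $\D$ is an exponential ideal closed under products, we may work in $\D$. There $\Sigma^r\pi$ is invertible for $r>n$. The map $\Sigma^n\pi$ is an epimorphism, because the $n$-fold homs are complete. So every map in $\Pi_n$ becomes an epimorphism in $\D$, which means that its codiagonal becomes invertible. By Proposition \ref{prop:gap},
\begin{equation}\label{eq:inv}
\gamma_{p,q}\text{ is invertible in }\D\text{ whenever }p,q\geq n\text{ and }p+q\geq n+2.
\end{equation}

Let $n\geq2$. We claim that $c_{X,Y}$ is invertible in $\D$ for all $n$-reduced $X,Y\in\D$. This is clear if $X$ or $Y$ is the point. By \eqref{eq:cells} and \eqref{eq:inv}, it holds if both are built from the point by attaching finitely many cells of dimensions $n$ and $n+1$. Such objects include $\Sigma^nK\cup_{\partial\G_n}\ast$ for $K=[0],[1]$, which is the delooping of the free $E_n$-monoidal $\infty$-category on $K$. These two generate the $n$-reduced objects under colimits in $\D_{\ast/}$. Such colimits are colimits in $\D$ of diagrams with the point adjoined, and both products preserve them in each variable. This proves the claim.

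The lax monoidal identity of (G4) therefore restricts to a monoidal equivalence on the $n$-reduced objects of $\D$. This settles the case $n\geq2$.

Let $n=1$. Each $c_{X,Y}$ is an epimorphism in $\D$, and hence so is each map $X_1\otimes\cdots\otimes X_k\to X_1\times\cdots\times X_k$. So the cartesian operad of $\D$ is a suboperad of the Gray operad. An algebra lies in this suboperad exactly when its multiplication factors through $c_{\B,\B}$. Factorization through a colimit of epimorphisms can be tested on the terms, so it suffices to test on pairs of globes in $\B$. By \eqref{eq:cells} and \eqref{eq:inv}, only $\gamma_{1,1}$ imposes a condition, and $\gamma_{1,1}$ inverts the $2$-cell of $\square^2$.
\end{proof}

\begin{thm}\label{thm:class}
For $n\geq2$, the space of Gray structures is equivalent to the space of $E_{n+1}$-refinements of $\V$. For $n=1$, this holds for the subspace of Gray structures in which every product of two labelled arrows has an invertible label on its $2$-face.
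\end{thm}

\begin{proof}
Consider first a monoidal structure on $\square_C$ together with a strong monoidal structure on $\square_C\to\square$. By monoidal straightening \cite{ramzi}, this is the same as a Day convolution algebra structure on the corresponding presheaf, which is the nerve of $\B$. By (G1) and (G2), $\X$ is a monoidal localization of $\Psh(\square)$. So it is also the same as an algebra structure on $\B$ in $(\X,\otimes)$. By Proposition \ref{prop:EH} and Dunn additivity, these structures are the $E_{n+1}$-refinements of $C$, subject to the stated condition when $n=1$.

Next, restriction is an equivalence from the refinements of $\V$ to those of $C$. Indeed, a refinement of $C$ extends uniquely to $\Psh(C)$. Compatibility with the localization $\Psh(C)\to\V$ depends only on the binary tensor product, which is unchanged. So the refinement descends uniquely to $\V$.

Finally, once the refinement is fixed, the remaining data in a Gray structure form a contractible space by Corollary \ref{cor:unique}.
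\end{proof}

For graded spaces the classification can be stated without labelled cubes.

\begin{cor}\label{cor:free}
Let $M$ be an $E_n$-space, $n\geq1$, and let $\V=\Psh(M)$. Consider the change of enrichment $\Cat_n^\f(\V)\to\Cat_n^\f$ along the colimit functor. The space of monoidal structures on its source which make it strong monoidal for the Gray tensor product is the space of $E_{n+1}$-refinements of $M$.
\end{cor}

\begin{proof}
Take $C=M$. By Proposition \ref{prop:slice}, the functor is the projection $(\Cat_n^\f)_{/\B}\to\Cat_n^\f$. As in the proof of that proposition, the structures in question are the Gray algebra structures on $\B$. Now apply Proposition \ref{prop:EH}. The condition for $n=1$ is automatic, since $M$ is a space.
\end{proof}

Not every $E_n$-space has an $E_{n+1}$-refinement. So no construction of Gray tensor products on $\Cat_n^\f(\V)$, for all $E_n$-monoidal $\V$, can be compatible with change of enrichment.

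\begin{eg}\label{eg:fail}
Let $n=2$ and let $\V$ be a presentably braided monoidal $1$-category. Then a Gray structure exists if and only if the braiding is a symmetry, and in that case it is unique.

For non-uniqueness, let $T_0$ and $T_1$ be the fibres of the zero map and of the cup square $K(\mathbb Z/2,n+1)\to K(\mathbb Z/2,2n+2)$. These spaces are inequivalent. Their loop spaces are equivalent, since a cup square loops to zero. So the $E_n$-space $M=\Omega^{n+1}T_0\simeq\Omega^{n+1}T_1$ has two inequivalent refinements, and $\Cat_n(\Psh(M))$ has two inequivalent Gray structures.
\end{eg}

\end{document}
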